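\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{A Short Proof of the Andrews--Uncu Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the double series identity that Andrews and Uncu found in their work on sequences in overpartitions. One summation by parts yields a first order recurrence, and iterating it turns the double series into the classical Durfee square sum.
\end{abstract}


\maketitle

\section{Introduction}

Partitions that avoid prescribed sequences of parts often have double series as their generating functions, and occasionally such a series is an infinite product. In 2021, Andrews and Uncu \cite[Theorem 1.1]{AU} proved the following instance. They used it to show that a class of overpartitions with forbidden sequences is equinumerous with a class of 2-color partitions.

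\begin{theorem}[Andrews--Uncu]\label{thm:main}
For $|q|<1$,
\begin{equation}\label{eq:main}
\sum_{m,n\geq 0} \frac{(-1)^n q^{\frac{3n(3n+1)}{2} + m^2+ 3mn}}{(q;q)_m(q^3;q^3)_n} = \frac{1}{(q;q^3)_\infty}.
\end{equation}
\end{theorem}

Here, for $0\le n\le\infty$,
\[
(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)\qquad\text{and}\qquad (a_1,\dots,a_r;q)_n:=(a_1;q)_n\cdots(a_r;q)_n .
\]
Both sides of \eqref{eq:main} are $1$ at $q=0$, so from now on we fix $q$ with $0<|q|<1$.

We know of two earlier proofs. Andrews and Uncu introduce polynomial refinements of the double series, find a third order recurrence for them, and lower its order to two. They then match a combination of these polynomials with a finite single sum by computer algebra, and pass to the limit. Wang \cite{Wang} uses Euler's expansions and Jacobi's triple product to write the series as a contour integral. A general residue formula splits the integral into two series involving cube roots of unity, and these are evaluated by means of a further transformation formula. Chern \cite{Chern} and Wang \cite{Wang} also proved a second identity conjectured in \cite{AU}, and Fu and Li \cite{FuLi} gave partition interpretations of the sum sides of both identities.

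Our proof uses no finite analogue, computer algebra, integral, root of unity or transformation formula. Apart from Euler's two expansions, it needs only the classification of partitions by their Durfee square. The idea is to deform the double series as follows. For integers $k\geq -1$, let
\begin{equation}\label{eq:Sdef}
S(k):=\sum_{m,n\geq 0}\frac{(-1)^n q^{\binom m2+\binom{m+3n+k+1}{2}}}{(q;q)_m(q^3;q^3)_n}\cdot\frac{(q;q)_{m+3n}}{(q;q)_{m+3n+k}},
\end{equation}
where $1/(q;q)_{-1}:=0$. Since
\[
\binom m2+\binom{m+3n+1}{2}=\frac{3n(3n+1)}2+m^2+3mn,
\]
the left side of \eqref{eq:main} is $S(0)$. It turns out that $S(k)$ can be expressed in terms of $S(k+3)$ alone.

Three ingredients come from earlier work. The product $A(z)$ in \eqref{eq:A} is, after rescaling $z$, a factor of Wang's integrand. Its normalized coefficients $h_N$ are the values at $x=1/2$ of Rogers' continuous $q$-Hermite polynomials, and \eqref{eq:hrec} is their classical recurrence; Chen and Yin \cite{ChenYin} collect other double series into Rogers--Szeg\H{o} polynomials in a similar way. Finally, the proof in \cite{AU} also ends with a case of \eqref{eq:Cauchy}, taken there as a limit of the $q$-Gauss sum. Our contribution is the family $S(k)$ and its recurrence.

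In Section~\ref{sec:rec} we find this recurrence, and in Section~\ref{sec:proof} we iterate it to prove Theorem~\ref{thm:main}. Section~\ref{sec:related}, which is not needed for that proof, obtains a companion identity from the same recurrence.

\section{A Recurrence for $S(k)$}\label{sec:rec}

The only results we quote are Euler's expansions \cite[Corollary 2.2]{Andrews},
\begin{equation}\label{eq:Euler}
\sum_{m\geq0}\frac{q^{\binom m2}z^m}{(q;q)_m}=(-z;q)_\infty,\qquad
\sum_{n\geq0}\frac{z^n}{(q;q)_n}=\frac1{(z;q)_\infty}\qquad(|z|<1),
\end{equation}
and Cauchy's identity \cite[Corollary 2.6]{Andrews},
\begin{equation}\label{eq:Cauchy}
\sum_{j\geq0}\frac{z^jq^{j^2}}{(q,zq;q)_j}=\frac1{(zq;q)_\infty}\qquad(|zq|<1).
\end{equation}
Both sides of \eqref{eq:Cauchy} generate all partitions, with $z$ marking the number of parts. The $j$th term accounts for those whose Durfee square has side $j$.

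Put $h_{-2}=h_{-1}=e_{-1}=0$ and, for $N\geq0$,
\[
h_N:=(q;q)_N\sum_{\substack{m,n\geq0\\ m+3n=N}}\frac{(-1)^nq^{\binom m2}}{(q;q)_m(q^3;q^3)_n},
\qquad
e_N:=\frac{q^{\binom{N+1}2}}{(q;q)_N}.
\]
Collecting the terms of \eqref{eq:Sdef} with $m+3n=N$ gives
\begin{equation}\label{eq:She}
S(k)=\sum_{N\geq0}h_N\,e_{N+k}.
\end{equation}
The products $(q;q)_N$ and $(q^3;q^3)_N$ and their reciprocals are bounded in $N$, and $\sum_m|q|^{\binom m2}$ converges, so $h_N$ is bounded. Thus the series we rearrange converge absolutely, and
\begin{equation}\label{eq:bound}
S(k)=O\bigl(|q|^{\binom{k+1}2}\bigr)\qquad(k\to\infty).
\end{equation}

\begin{theorem}\label{thm:rec}
For $k\geq-1$,
\begin{equation}\label{eq:Srec}
S(k)=\frac{q^{\binom{k+1}2}}{(q;q)_{k+1}}+\frac{1-q^{k+2}}{q^{k+2}}\,S(k+3).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:Euler}, for $|z|<1$,
\begin{equation}\label{eq:A}
A(z):=\sum_{N\geq0}\frac{h_Nz^N}{(q;q)_N}=\frac{(-z;q)_\infty}{(-z^3;q^3)_\infty},
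\qquad\text{so}\qquad
A(qz)=\frac{1+z^3}{1+z}\,A(z)=(1-z+z^2)A(z).
\end{equation}
Comparing coefficients of $z^N$ gives $h_N=h_{N-1}-(1-q^{N-1})h_{N-2}$ for $N\geq1$. As $h_0=1$, we may write this with Kronecker's delta as
\begin{equation}\label{eq:hrec}
h_N-h_{N-1}+h_{N-2}=\delta_{N,0}+q^{N-1}h_{N-2}\qquad(N\geq0).
\end{equation}
Also, straight from the definition,
\begin{equation}\label{eq:erec}
e_{M-1}+e_M=\frac{q^{\binom M2}}{(q;q)_M}=q^{-M}e_M\qquad(M\geq0).
\end{equation}

Multiply \eqref{eq:hrec} by $e_{N+k}+e_{N+k+1}$ and sum over $N\geq0$. On the left, the total coefficient of $h_N$ is
\[
(e_{N+k}+e_{N+k+1})-(e_{N+k+1}+e_{N+k+2})+(e_{N+k+2}+e_{N+k+3})=e_{N+k}+e_{N+k+3}.
\]
On the right, the delta contributes $e_k+e_{k+1}$, and by \eqref{eq:erec} the coefficient of $h_N$ is
\[
q^{N+1}(e_{N+k+2}+e_{N+k+3})=q^{-k-2}e_{N+k+3}.
\]
Hence, by \eqref{eq:She},
\[
S(k)+S(k+3)=e_k+e_{k+1}+q^{-k-2}S(k+3).
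\]
This is \eqref{eq:Srec}, by \eqref{eq:erec} with $M=k+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Apply \eqref{eq:Srec} with $k=0,3,\dots,3J-3$ in turn. Since $2+5+\dots+(3j-1)=j(3j+1)/2$ and $\binom{3j+1}2=3j(3j+1)/2$, we get
\[
S(0)=\sum_{j=0}^{J-1}\frac{q^{j(3j+1)}(q^2;q^3)_j}{(q;q)_{3j+1}}+\frac{(q^2;q^3)_J}{q^{J(3J+1)/2}}\,S(3J).
\]
By \eqref{eq:bound}, the last term is $O(|q|^{J(3J+1)})$, so it tends to $0$ as $J\to\infty$. Now $(q;q)_{3j+1}=(1-q)(q^2,q^3,q^4;q^3)_j$, and \eqref{eq:Cauchy} with $(q,z)\mapsto(q^3,q)$ gives
\[
S(0)=\frac1{1-q}\sum_{j\geq0}\frac{q^{3j^2+j}}{(q^3,q^4;q^3)_j}=\frac1{(1-q)(q^4;q^3)_\infty}=\frac1{(q;q^3)_\infty}.
\]
This is \eqref{eq:main}. \qed

\section{A Related Identity}\label{sec:related}

In \cite[Section 6]{AU}, the next identity is deduced from Theorem~\ref{thm:main} together with Ramanujan's continued fraction for $(q^2;q^3)_\infty/(q;q^3)_\infty$ (see \cite{ABSYZ}). We can do without the continued fraction by starting the iteration at $k=-1$.

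\begin{theorem}[Andrews--Uncu]
For $|q|<1$,
\begin{equation}\label{eq:companion}
\sum_{m,n\geq 0} \frac{(-1)^n q^{\frac{3n(3n+1)}{2} + m^2+ 3mn}\,(1-q^{m+3n+1})}{(q;q)_m(q^3;q^3)_n} = \frac{1}{(q^2;q^3)_\infty}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:She} and \eqref{eq:hrec}, and because $(1-q^{N+1})e_{N+1}=q^{N+1}e_N$,
\[
S(-1)=\sum_{N\geq0}h_{N+1}e_N=\sum_{N\geq0}\bigl(h_N-(1-q^N)h_{N-1}\bigr)e_N=\sum_{N\geq0}(1-q^{N+1})h_Ne_N,
\]
which is the left side of \eqref{eq:companion}. Apply \eqref{eq:Srec} with $k=-1,2,5,\dots$. By \eqref{eq:bound}, the remainder after $J$ steps is $O(|q|^{J(3J-1)})$. Therefore
\[
S(-1)=\sum_{j\geq0}\frac{q^{j(3j-1)}(q;q^3)_j}{(q;q)_{3j}}=\sum_{j\geq0}\frac{q^{3j^2-j}}{(q^3,q^2;q^3)_j}=\frac1{(q^2;q^3)_\infty},
\]
where the last step is \eqref{eq:Cauchy} with $(q,z)\mapsto(q^3,q^{-1})$.
\end{proof}

\end{document}
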